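# Subvarieties of generic hyperkähler manifolds: an existence theorem

Claude

*Autonomous unpublished manuscript*

## 0. Introduction.

This paper asks when a generic compact hyperkähler manifold must contain a subvariety.

Verbitsky showed that the subvarieties of a generic deformation are symplectic [V1], and in fact trianalytic [V2]. These theorems restrict subvarieties without producing any. The known examples come from explicit constructions, such as fixed loci of automorphisms.

We show that subvarieties can be forced by Chern numbers alone. To a hyperkähler manifold $X$ we attach a polynomial $V(t)$, the volume of $X\times X$ blown up along the diagonal. If $V$ stops decreasing before it reaches zero, within an explicit range, then every hyperkähler metric on $X$ has a nontrivial trianalytic subvariety (Theorem 2.2). In dimension four, this happens whenever $b_2\neq 23$ (Theorem 2.3).

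When there are no subvarieties and no automorphisms, $V$ determines the Seshadri constant of the diagonal. We obtain its exact value for very general manifolds of type $K3^{[n]}$ (Theorem 2.4), and its asymptotic value for polarized ones (Theorem 2.5).

A classification of hyperkähler manifolds with $b_2\geq5$ has been announced [EMq], building on the SYZ theorem [EM]. For $b_2\ge5$, it reduces Theorem 2.3 to the known K3 surfaces in Kummer fourfolds [HT]. Our argument uses no Lagrangian fibration, and covers $b_2=3,4$ as well.

We fall short of deciding whether manifolds with $b_2=3,4$ exist. We also know of no manifold of dimension greater than four which meets the criterion. In those dimensions, Theorem 2.2 should be read as a constraint on the Chern numbers of manifolds without subvarieties.

The Demailly–Păun criterion has been applied to generic hyperkähler manifolds before: to blow-ups of points by Entov and Verbitsky [EV], and to the projectivized cotangent bundle by Anella and Höring [AH]. The new step is to apply it to the diagonal, and to confront the result with the concavity of volume.

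**Contents.**

1. Generic hyperkähler manifolds.
2. The volume polynomial of the diagonal.
3. Subvarieties of the blown-up square.

Section 1 collects background material. Section 2 contains the statements, and derives them all from Theorem 2.1, which is proved in Section 3.

## 1. Generic hyperkähler manifolds.

**Definition 1.1** ([B]). A **hyperkähler manifold** is a compact, simply connected Kähler manifold $X$ such that $H^0(\Omega^2_X)$ is spanned by a symplectic form $\sigma$. We write $\dim_{\mathbb C}X=2n$. A closed irreducible analytic subset $Z\subset X$ is a **nontrivial subvariety** if $0<\dim Z<2n$.

We use the following facts ([B], [GHJ]).

- Each Kähler class contains a unique Ricci-flat metric. Its holonomy is $Sp(n)$, and it is Kähler for a 2-sphere of **induced** complex structures.
- $H^*(X,\mathcal O_X)=\mathbb C[\bar\sigma]/(\bar\sigma^{n+1})$, and the odd rational Chern classes vanish.
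- Let $q$ be the Beauville–Bogomolov form. For a polynomial $P\in H^{4j}(X)$ in the Chern classes, there is a deformation invariant constant $C(P)$ such that

$$\int_X P\,\alpha^{2n-2j}=C(P)\,q(\alpha)^{n-j}\qquad\text{for all }\alpha\in H^2(X).\tag{1.1}$$

A closed subset is **trianalytic** if it is complex analytic for all induced complex structures.

**Proposition 1.1** ([V1], [V2], [V4]). Fix a hyperkähler metric. For all but countably many induced complex structures, every closed analytic subset is trianalytic. A trianalytic subvariety has even complex dimension, and its normalization is smooth and carries a hyperkähler metric. $\blacksquare$

A property holds for a **very general** manifold of a deformation class if, in each Kuranishi space, it holds outside a countable union of proper analytic subsets.

**Proposition 1.2.** In a given deformation class, either every manifold has a nontrivial subvariety, or the very general one has none.

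**Proof.** Let $B$ be a small Kuranishi ball, with a continuous family of Kähler forms on the fibres. Fix an integral homology class $\xi$ of degree strictly between $0$ and $4n$. Effective cycles of class $\xi$ in the fibres have locally bounded volume. By Bishop's theorem, their relative cycle space is proper over $B$, so its image $B_\xi$ is analytic.

Either some $B_\xi$ equals $B$, or all of them are proper. The Kuranishi family is universal at each of its points. By Baire's theorem, the same alternative therefore holds on overlapping balls, and hence on the whole deformation class. $\blacksquare$

**Definition 1.2.** We call $X$ **generic** if $\operatorname{Pic}X=0$ and the only Hodge isometries of $H^2(X,\mathbb Z)$ are $\pm1$.

A very general manifold is generic. Indeed, the periods of small deformations fill an open subset of a nondegenerate quadric. Such a set lies neither in a hyperplane nor in the union of the eigenspaces of a non-scalar isometry.

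## 2. The volume polynomial of the diagonal.

Let $Y$ be the blow-up of $X\times X$ along the diagonal $\Delta$. Denote its projections to $X$ by $p_1,p_2$. The exceptional divisor $E$ is the bundle of lines in $T_X$. For a Kähler class $\omega$ on $X$, put

$$v=\int_X\omega^{2n},\qquad \alpha_t=p_1^*\omega+p_2^*\omega-t[E].$$

**Definition 2.1.** The **volume polynomial of the diagonal** is $V(t)=\int_Y\alpha_t^{4n}$. The **Seshadri constant of the diagonal** is

$$T(\omega)=\sup\{t>0:\ \alpha_t\text{ is Kähler}\}.$$

The class $\alpha_t$ is Kähler for small $t>0$. Its volume on the strict transform of $\{x\}\times X$ is $v-t^{2n}$. Hence $0<T(\omega)<\infty$, and by convexity $\alpha_t$ is Kähler for all $0<t<T(\omega)$.

Write $c(T_X)^{-1}=1+s_2+s_4+\cdots$, so that $s_2=-c_2$ and $s_4=c_2^2-c_4$. For $k\geq2n$, the push-forward of $[E]^k$ is the class $(-1)^{k-1}s_{k-2n}$ on $\Delta$. For $0<k<2n$, it is zero. Therefore

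$$V(t)=\binom{4n}{2n}v^2-\sum_{j=0}^n\binom{4n}{2n-2j}\,t^{2n+2j}\int_X(2\omega)^{2n-2j}s_{2j}.\tag{2.1}$$

By (1.1), once $v$ is normalized to $1$, this polynomial depends only on the deformation class. We also have

$$V'(t)=-4n\int_E\alpha_t^{4n-1}.\tag{2.2}$$

**Theorem 2.1.** Let $X$ be a generic hyperkähler manifold without nontrivial subvarieties. Let $\omega$ be a Kähler class, and $T=T(\omega)$. Then at least one of the following holds.

(i) $T$ is the smallest positive root of $V$.

(ii) $X$ has a nontrivial automorphism acting trivially on $H^2(X)$, and $T^{2n}\geq v/(n+1)$.

We postpone the proof to Section 3.

**Theorem 2.2.** Let $X$ be any hyperkähler manifold of dimension $2n$. Suppose that there is $t_1>0$ with

$$t_1^{2n}<\frac v{n+1},\qquad V>0\ \text{ on }[0,t_1],\qquad V'(t_1)\geq0 .$$

Then every hyperkähler metric on every deformation of $X$ admits a nontrivial trianalytic subvariety.

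**Proof.** By (1.1), the hypothesis does not depend on the Kähler class or on the member of the deformation class.

Suppose that some member has no nontrivial subvariety. By Proposition 1.2, we may choose it generic. Both alternatives of Theorem 2.1 then give $T>t_1$. So $\alpha_{t_1}$ is Kähler, and (2.2) gives $V'(t_1)<0$, a contradiction.

Hence every member has a nontrivial subvariety. Given a metric, apply this to an induced complex structure as in Proposition 1.1. $\blacksquare$

**Theorem 2.3.** Let $X$ be a hyperkähler fourfold with $b_2\neq23$. For every hyperkähler metric, $X$ contains a trianalytic surface. Its normalization is a K3 surface or a complex torus.

**Proof.** Normalize $v=1$, and put

$$\chi=\int_X c_4,\qquad \gamma=\int_X c_2\,\omega^2>0,\qquad \Gamma=\gamma^2.$$

The equality $\chi(\mathcal O_X)=3$ gives $\int c_2^2=720+\chi/3$. The Hitchin–Sawon formula [HS] reads

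$$\Gamma=384\int_X\sqrt{\operatorname{td}}=\frac{384}{5760}\int_X(7c_2^2-4c_4)=336-\frac\chi9 .$$

It follows that $\int s_4=720-2\chi/3=6\Gamma-1296$.

By Guan's theorem [G], $b_2\neq23$ implies $3\le b_2\leq8$ and $b_3\leq68$. Salamon's relation (see [G]) gives $\chi=48+12b_2-3b_3$. Thus $-120\leq\chi\leq144$, and

$$320\leq\Gamma<350 .$$

Formula (2.1) becomes

$$V(t)=70-1120\,t^4+112\gamma\, t^6-(6\Gamma-1296)\,t^8.$$

In the variable $y=\gamma t^2$, we have $\Gamma V=F(y,\Gamma)$, where

$$F(y,\Gamma)=70\,\Gamma+\frac{1296\,y^4}{\Gamma}-1120\,y^2+112\,y^3-6\,y^4 .$$

We check the hypotheses of Theorem 2.2 at $y=10$. First, $t_1^4=100/\Gamma<1/3$. Second,

$$\frac{\partial F}{\partial y}(10,\Gamma)=\frac{5184000}{\Gamma}-12800>0,$$

because $\Gamma<405$. It remains to show that $F>0$ for $0\le y\le10$.

*The range $8.5\leq y\leq10$.* The inequality between arithmetic and geometric means gives

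$$70\,\Gamma+1296\,y^4/\Gamma\geq72\sqrt{70}\,y^2>602\,y^2.$$

Hence $F>y^2(-6y^2+112y-518)$. The bracket is concave, and takes the values $1/2$ and $2$ at the endpoints. So $F>0$.

*The range $0\leq y\leq8.5$.* For $\Gamma\ge320$, we have $\partial F/\partial\Gamma=70-1296y^4/\Gamma^2>0$. It is therefore enough to treat

$$f(y)=F(y,320)=22400-1120\,y^2+112\,y^3-1.95\,y^4 .$$

Here $f'(y)=-y\,g(y)$, with $g(y)=2240-336y+7.8y^2$. The function $g$ decreases on our interval, and $g(8.2)=9.272$, while $g(8.25)<0$. So $f$ attains its minimum in $(8.2,\,8.25)$. Since $f(8.2)=28.04168$, that minimum is at least

$$28.04168-0.05\cdot8.25\cdot9.272>24 .$$

Theorem 2.2 now gives a nontrivial trianalytic subvariety. By Proposition 1.1, it is a surface with the stated normalization. $\blacksquare$

The assumption $b_2\ne23$ cannot be removed, because a very general manifold of type $K3^{[n]}$ has no nontrivial subvariety [V3]. For these manifolds, Theorem 2.1 becomes a computation.

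**Theorem 2.4.** Let $n\ge2$, and consider the type $K3^{[n]}$. The polynomial $V$, normalized by $q(\omega)=1$, has a positive root. Let $\tau_n$ be the smallest one. On a very general manifold of this type, every Kähler class satisfies

$$T(\omega)=\tau_n\sqrt{q(\omega)} .$$

**Proof.** By [V3] and Proposition 1.2, a very general manifold satisfies the hypotheses of Theorem 2.1. Its automorphisms act faithfully on $H^2$. Indeed, this holds for Hilbert schemes [B2], and the kernel of the action is a deformation invariant [HT]. So alternative (ii) does not occur. $\blacksquare$

For $n=2$, one has $v=3q^2$, $\int c_2\omega^2=30q$ and $\int s_4=504$. Thus $\tau_2^2\approx0.742$ is the smallest positive root of $12y^4-80y^3+80y^2-15$.

**Theorem 2.5.** For $n\geq2$ and $\varepsilon>0$, there is a number $d$ with the following property. Take any component of the moduli space of primitively polarized manifolds $(X,h)$ of type $K3^{[n]}$ with $q(h)\geq d$. Its general member satisfies

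$$(\tau_n-\varepsilon)\sqrt{q(h)}<T(h)\leq\tau_n\sqrt{q(h)} .$$

**Proof.** The upper bound holds because $V>0$ on $[0,T(h))$.

For the lower bound, fix a component $\mathfrak M$ of the moduli space of marked manifolds. Write the lattice as $\Lambda=U\oplus U\oplus\Lambda'$, with standard bases $e_i,f_i$ of the hyperbolic planes.

Call $\omega\in\Lambda_{\mathbb R}$ with $q(\omega)=1$ *good* if it is a Kähler class on some member of $\mathfrak M$ on which $T(\omega)>\tau_n-\varepsilon$. Goodness is an open condition. Indeed, a nearby vector is orthogonal to a nearby period, and being Kähler is open among $(1,1)$-classes in a family.

All but countably many such vectors are good. To see this, note that only countably many hyperplane sections of the period domain can have an open piece in the exceptional set of Theorem 2.4. Moreover, the period map is surjective on $\mathfrak M$, and the Kähler cone equals the positive cone when $\operatorname{Pic}=0$ [GHJ]. For any other $\omega$, take a very general period in the suitably oriented component of $\omega^\perp$.

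We can therefore choose $x>0$ such that every point of the compact segment

$$S=\{(xe_1+x^{-1}f_1+yf_2)/\sqrt2:\ 0\leq y\leq x\}$$

is good.

Let $h\in\Lambda$ be primitive of large square, with $(h,\Lambda)=m\mathbb Z$. The number $m$ is bounded. Choose $w\in\Lambda'$ from a fixed finite set so that $h\equiv w\pmod{m\Lambda}$. Then $N=(q(h)-q(w))/(2m^2)$ is an integer. Put $a=\lfloor x\sqrt N\rfloor$, write $N=ab+r$ with $0\leq r<a$, and set

$$h'=m(ae_1+bf_1+e_2+rf_2)+w .$$

This vector is primitive, and has the same square and discriminant class as $h$. By Eichler's criterion [GHS, Proposition 3.3], $h'$ is the image of $h$ under an orientation-preserving isometry acting trivially on the discriminant group. Such an isometry is a monodromy operator [M, §9].

As $q(h)\to\infty$, the distance from $h'/\sqrt{q(h)}$ to $S$ tends to zero, so this vector is good. The resulting polarized manifold lies in the same component as $(X,h)$ [M, §7]. Finally, ampleness of $\alpha_t$ for a fixed rational $t$ is Zariski open in families. $\blacksquare$

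## 3. Subvarieties of the blown-up square.

Throughout this section, $X$ is generic and has no nontrivial subvariety. We list all subvarieties of $Y$. The first lemma is a stability argument of the kind used in [AH].

**Lemma 3.1.** A proper irreducible subvariety $W\subset E$ lies in a fibre of $\pi:E\to X$.

**Proof.** Otherwise $\pi(W)=X$. For large $k$, the subsheaf

$$\pi_*\big(\mathcal I_W(k)\big)\subset\operatorname{Sym}^k\Omega^1_X$$

then has positive rank, smaller than that of $\operatorname{Sym}^k\Omega^1_X$. Both sheaves have degree zero, because $\operatorname{Pic}X=0$.

On the other hand, $\operatorname{Sym}^k\Omega^1_X$ is Hermite–Einstein, and its holonomy representation $\operatorname{Sym}^k\mathbb C^{2n}$ of $Sp(n)$ is irreducible. So it is slope stable, a contradiction. $\blacksquare$

**Lemma 3.2.** A proper irreducible subvariety $W\subset X\times X$ of positive dimension is a fibre of a projection or the graph of an automorphism.

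**Proof.** Each projection maps $W$ to a point or onto $X$, so we may assume that both are onto. Each fibre of $W\to X$ is finite or equal to $X$. Since $W\ne X\times X$, the general fibre is finite, and $\dim W=2n$. A fibre equal to $X$ would now exhaust $W$. So both projections are finite.

The normalization of $W$ is thus a finite cover of $X$. There are no divisors on $X$, so purity of the branch locus shows that the cover is étale. As $X$ is simply connected, it has degree one. Hence both projections $W\to X$ are isomorphisms. $\blacksquare$

**Lemma 3.3.** An automorphism $g\neq1$ of $X$ acts trivially on $H^2(X)$. Its fixed points are nondegenerate, and their number $N_g$ is at most $(n+1)4^n$.

**Proof.** The Hodge isometry $g^*$ is $\pm1$. It preserves the Kähler cone, so it is the identity. Hence $g$ preserves $\sigma$ and the Ricci-flat metric.

The fixed set is a proper complex submanifold, so it is finite. An isolated fixed point $x$ of an isometry is nondegenerate. The eigenvalues of $dg_x$ come in pairs $\lambda_i,\bar\lambda_i$ on the unit circle, so

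$$0<\det(1-dg_x)=\prod_{i=1}^n|1-\lambda_i|^2\leq4^n .$$

Since $g$ acts trivially on $H^*(X,\mathcal O_X)$, the holomorphic Lefschetz formula gives

$$n+1=\sum_x\frac1{\det(1-dg_x)}\geq \frac{N_g}{4^n}.\qquad\blacksquare$$

**Proposition 3.1.** The irreducible subvarieties $W\subset Y$ of positive dimension, and their volumes, are as follows.

| | $W$ | $\int_W\alpha_t^{\dim W}$ |
|---|---|---|
| (a) | $Y$ | $V(t)$ |
| (b) | $E$ | $-V'(t)/(4n)$ |
| (c) | a subvariety of a fibre of $E\to X$ | $t^{\dim W}\deg W$ |
| (d) | the strict transform of $\{x\}\times X$ or $X\times\{x\}$ | $v-t^{2n}$ |
| (e) | the strict transform of the graph of $g\neq1$ | $4^nv-N_g\,t^{2n}$ |

**Proof.** The list follows from Lemmas 3.1 and 3.2. Row (b) is (2.2). In (c), the class $-[E]$ restricts to the hyperplane class.

In (d), $W$ is the blow-up of $X$ at $x$, with exceptional divisor $e$, and $\alpha_t$ restricts to $\omega-te$.

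In (e), the graph meets $\Delta$ transversally by Lemma 3.3. So $W$ is the blow-up of $X$ at the $N_g$ fixed points, and $\alpha_t$ restricts to $2\omega-t\sum e_i$. $\blacksquare$

We need three facts about a compact Kähler manifold of dimension $N$.

1. The Kähler cone is a connected component of the set of real $(1,1)$-classes having positive volume on every irreducible subvariety [DP].
2. If $\alpha$ is nef and $\int\alpha^N>0$, the subvarieties on which $\alpha$ has volume zero are contained in a proper analytic subset [CT].
3. The function $\log\int\alpha^N$ is concave on the Kähler cone. This is the Khovanskii–Teissier inequality, a consequence of the Hodge index theorem.

**Proof of Theorem 2.1.** We have $V>0$ on $[0,T)$. If $V(T)=0$, then (i) holds. Assume therefore that $V(T)>0$.

The class $\alpha_T$ is nef but not Kähler. By fact 1, it has volume zero on some irreducible subvariety $W$. We go through Proposition 3.1.

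Row (a) is excluded by assumption, and row (c) by $T>0$.

In row (d), all the subvarieties have the same volume, and they cover $Y$. So this row is excluded by fact 2.

Consider row (b). By (2.2), the function $V'/V$ is negative on $(0,T)$. By fact 3, it is non-increasing there. Since $V(T)>0$, it extends continuously to $T$, and

$$\frac{V'(T)}{V(T)}\leq\frac{V'(T/2)}{V(T/2)}<0 .$$

So $E$ has positive volume at $T$, and row (b) is excluded.

Only row (e) remains. There is thus an automorphism $g\ne1$ with $N_gT^{2n}=4^nv$. By Lemma 3.3, it acts trivially on $H^2(X)$, and $T^{2n}\geq v/(n+1)$. This is (ii). $\blacksquare$
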